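\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TA}{\mathcal{TA}}
\newcommand{\TB}{\mathcal{TB}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Cocycles and invariants of closed $3$-manifolds]{Cocycles on the Torelli Group and Invariants of Closed $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Pitsch's criterion for a $2$-cocycle on the Torelli group to come from an invariant of homology spheres to all closed oriented $3$-manifolds and all coefficient groups. For torsion-free coefficients we also compute the group of obstructions. It is the second cohomology of an explicit finitely generated abelian group, built from the first homology and the spin structures of the manifold.
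\end{abstract}

\maketitle

\section*{Introduction}

A Heegaard splitting turns an invariant of $3$-manifolds into a function on a group of mapping classes. The failure of this function to be a homomorphism is a $2$-cocycle, which may be much simpler than the function itself; the model is Morita's work on the Casson invariant \cite{Mo}. Pitsch \cite{Pi} reversed the process. He showed that a suitable family of integral cocycles on the Torelli groups comes from an invariant of homology spheres if and only if its cohomology classes and certain torsors vanish. Riba \cite{Ri} allowed arbitrary coefficients, and Pitsch and Riba \cite{PR} gave a version for level $d$ mapping class groups, which concerns rational homology spheres. These results start from the standard splitting of $\mathbf{S}^3$, and they give a test to be carried out on each cocycle.

In this paper we start from an arbitrary closed, connected, oriented $3$-manifold $M$. We prove that the test remains valid, and for torsion-free coefficients we find all the cocycles that fail it.

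Fix a spin structure on $M$, a Heegaard splitting $M=\mathcal{H}^B\cup\mathcal{H}^A$ of genus $g_0\geq3$, and a disc in the Heegaard surface. Stabilizing inside the disc gives a splitting of each genus $g\geq g_0$. Let $\T_{g,1}$ be the Torelli group relative to a disc, let $\A_{g,1}$ and $\B_{g,1}$ be the groups of mapping classes that extend over $\mathcal{H}^A$ and $\mathcal{H}^B$, and let $\TA_{g,1}$ and $\TB_{g,1}$ be their intersections with $\T_{g,1}$. We drop the indices for the unions over all $g$.

Regluing the handlebodies by $\phi\in\T$ produces a manifold $M_\phi$. It comes with a \emph{marking}, by which we mean a spin structure and an isomorphism $\HH_1(M_\phi)\simeq\HH_1(M)$. Let $\mathcal{S}(M)$ be the set of these marked manifolds up to orientation-preserving diffeomorphism. The underlying manifolds are all those with the same first homology and linking form as $M$ \cite{Mat,BJP}. A homology sphere has only one marking, so $\mathcal{S}(\mathbf{S}^3)$ is the set studied in \cite{Pi}. It is described there by double cosets together with a conjugacy relation. Stably, the double cosets suffice:

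\begin{theorem}\label{thm cosets}
The map $\phi\mapsto M_\phi$ induces a bijection $\TB\backslash\T/\TA\rightarrow\mathcal{S}(M)$.
\end{theorem}

Let $R$ be an abelian group. An \emph{invariant} is a map $F:\mathcal{S}(M)\rightarrow R$ with $F(M)=0$. We regard it as a function on $\T$ and put $\delta F(\phi,\psi)=F(\phi)+F(\psi)-F(\phi\psi)$. The elements of $\A_{g,1}\cap\B_{g,1}$ extend to diffeomorphisms of $M$; let $\G_{g,1}$ be the subgroup of those that preserve the marking. A family of $R$-valued $2$-cocycles $C_g$ on the groups $\T_{g,1}$ is \emph{admissible} if:
\begin{enumerate}
\item[(1)] $C_{g+1}$ restricts to $C_g$, so that the family is one cocycle $C$ on $\T$;
\item[(2)] $C(\phi,\psi)=0$ whenever $\phi\in\TB$ or $\psi\in\TA$;
\item[(3)] $C$ is invariant under conjugation by $\G$.
\end{enumerate}
For $M=\mathbf{S}^3$ these are the conditions of \cite{Pi}. If $C_g=\delta f$, the class of the derivation $\mu\mapsto\mu\cdot f-f$ is the \emph{torsor} $\rho(C_g)\in\HH^1(\G_{g,1};\Hom(\T_{g,1},R))$.

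\begin{theorem}\label{thm criterion}
For every $M$ and every $R$, an admissible cocycle $C$ equals $\delta F$ for some invariant $F$ if and only if, for all $g$,
\begin{enumerate}
\item[(i)] the class $[C_g]\in\HH^2(\T_{g,1};R)$ vanishes, and
\item[(ii)] the torsor $\rho(C_g)$ vanishes.
\end{enumerate}
\end{theorem}

To see how far these conditions are from being automatic, consider the group
\[
\mathcal{O}(M;R)=\{\text{admissible cocycles}\}\,/\,\{\delta F : F\text{ an invariant}\}.
\]
Let $p:\T\rightarrow Y(M)$ be the largest abelian quotient of $\T$ in which $\TA$ and $\TB$ vanish. We will see that there is an exact sequence
\[
0\longrightarrow\mathfrak{B}_2(M)\longrightarrow Y(M)\longrightarrow\wedge^3\HH_1(M)\longrightarrow0,
\]
where $\mathfrak{B}_k(M)$ is the group of polynomial functions $\Spin(M)\rightarrow\Z/2$ of degree at most $k$. The same group appears in Massuyeau's classification of $3$-manifolds up to $Y_2$-equivalence \cite{Mas}, where it records the changes in the triple cup products and the Rohlin function. Our main result is the following.

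\begin{theorem}\label{thm main}
For every closed, connected, oriented $3$-manifold $M$ and every torsion-free abelian group $R$, pulling back normalized cocycles gives an isomorphism
\[
p^*:\HH^2(Y(M);R)\stackrel{\sim}{\longrightarrow}\mathcal{O}(M;R).
\]
That is, every admissible cocycle has the form $\delta F+p^*\beta$, with $F$ an invariant and $\beta$ a cocycle on $Y(M)$ whose class is uniquely determined. The map $p^*$ is injective for every abelian group $R$.
\end{theorem}

\begin{corollary}\label{cor main}
Let $r=\dim\HH_1(M;\Q)$ and $d=\dim\HH_1(M;\Z/2)$.
\begin{enumerate}
\item[(a)] All admissible rational cocycles come from invariants if and only if $r\leq3$.
\item[(b)] The group $\mathcal{O}(M;\Z)$ is finitely generated of rank $\binom{m}{2}$, where $m=\binom{r}{3}$. Its torsion subgroup has order $2^{1+d+\binom{d}{2}}\,|\Tors\wedge^3\HH_1(M)|$.
\item[(c)] The classes in $\mathcal{O}(M;\Z)$ that satisfy \textup{(i)} form a subgroup isomorphic to $\Ext(\wedge^3\HH_1(M),\Z)$. Thus, over $\Z$, condition \textup{(ii)} follows from \textup{(i)} exactly when $\wedge^3\HH_1(M)$ is torsion-free.
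\end{enumerate}
\end{corollary}

For instance, the torsor is a real obstruction for the connected sum of three copies of a lens space $L(n,1)$, $n\geq2$. Obstructions of infinite order occur for the connected sum of four copies of $\mathbf{S}^1\times\mathbf{S}^2$. Neither phenomenon occurs for homology spheres, where $Y(M)=\Z/2$.

We do not know whether $p^*$ is onto for all $M$ when $R$ has torsion. Our proof of surjectivity is rational: it uses the computation of $\HH_2(\T_{g,1};\Q)$ by Minahan and Putman \cite{MP}, which builds on work of Hain \cite{Ha}.

The paper is organized as follows. In Section \ref{sec split} we construct elements of the handlebody groups, study their action on homology and prove Theorem \ref{thm cosets}. In Section \ref{sec trivial} we compute $Y(M)$ and prove Theorem \ref{thm criterion}. Section \ref{sec class} contains the proofs of Theorem \ref{thm main} and Corollary \ref{cor main}, except for the computation of $\HH_1(\TB;\Q)$, which is postponed to Section \ref{sec abel}.

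\subsection*{General conventions}
Homology is integral unless coefficients are shown, and $T_\gamma$ is the Dehn twist about $\gamma$. A meridian of a handlebody is a simple closed curve that bounds a disc in it. The handles created by stabilization are called \emph{trivial}. A trivial handle, or its index, is \emph{fresh} if it is created after all the objects under discussion have been defined.

\section{Heegaard splittings of marked manifolds}\label{sec split}

\subsection{The handlebody groups and some of their elements}\label{subsec elements}

Let $\Sigma_{g,1}$ be the Heegaard surface of genus $g$ with its disc removed. Let $H_g=\HH_1(\Sigma_{g,1})$, with intersection form $\omega$, and let $A_g,B_g\subset H_g$ be the Lagrangians spanned by the meridians of $\mathcal{H}^A$ and $\mathcal{H}^B$. Their unions are $H,A,B$, and $\HH_1(M)=H/(A+B)$. We write $K=A\cap B$; it is a direct summand of $H_{g_0}$ of rank $r=\dim\HH_1(M;\Q)$. The trivial handle of index $n>g_0$ carries classes $a_n\in A$ and $b_n\in B$ with $\omega(a_n,b_n)=1$.

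The spin structures of $M$ correspond to the quadratic forms $H\rightarrow\Z/2$ that refine $\omega$ and vanish on $A$ and $B$. Let $q$ be the form of the chosen one. The splitting of $M_\phi$ has the same data $(H,A,B,q)$, and this defines its marking.

For orthogonal $x,y\in H$, define a symplectic map
\[
E(x,y):z\longmapsto z+\omega(x,z)y+\omega(y,z)x.
\]
If $x,y,y'$ are pairwise orthogonal, then $E(x,y+y')=E(x,y)E(x,y')$.

Let $\beta$ be a meridian of $\mathcal{H}^B$, let $\gamma$ be a disjoint simple closed curve and let $\gamma'$ be a band sum of the two. Then $\gamma$ and $\gamma'$ cobound an annulus in $\mathcal{H}^B$, so the \emph{band map} $T_{\gamma'}T_\gamma^{-1}T_\beta^{-1}$ belongs to $\B$. It induces $E([\gamma],[\beta])^{\pm1}$. If $\gamma$ is a meridian of $\mathcal{H}^A$, it also belongs to $\A$, by symmetry; it is then an eyeglass twist in the sense of \cite{FS}.

A \emph{$B$-pair} is a pair $(e,b)\in H\times B$ with $\omega(e,b)=1$. A \emph{$B$-handle} is a one-holed torus $X\subset\Sigma_{g,1}$ bounded by a meridian of $\mathcal{H}^B$; its homology is the plane spanned by a $B$-pair. The group $\B_{g,1}$ maps onto the stabilizer of $B_g$ in $\mathrm{Sp}(H_g)$ \cite[Lemma 1]{Pi}. Hence any finite family of mutually orthogonal $B$-pairs is carried by disjoint $B$-handles. Moreover, two $B$-handles with the same homology differ by an element of $\TB$. Indeed, they differ by an element of $\B$, whose action on homology can be corrected separately inside and outside the handle. In the same way, any two one-holed tori with the same homology differ by an element of $\T$.

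Let $X$ be a subsurface bounded by a single meridian of $\mathcal{H}^B$, and let $\Sigma'$ be obtained from $\Sigma_{g,1}$ by replacing $X$ with a disc. Sliding this disc gives the \emph{pushing homomorphism} (see \cite[Section 4.2]{FM})
\[
\pi_1(U\Sigma')\longrightarrow\TB_{g,1},
\]
where $U\Sigma'$ is the unit tangent bundle. The fibre goes to $T_{\partial X}^{\pm1}$. The tangent lift of a simple loop $\gamma$ goes to $T_{\gamma_+}T_{\gamma_-}^{-1}$, where $\gamma_\pm$ are the parallels of $\gamma$ on either side of $X$.

We recall three facts about generators. First, the action on $\pi_1(\mathcal{H}^B)$ gives an exact sequence
\begin{equation}\label{eq IA}
1\longrightarrow\mathcal{LTB}_{g,1}\longrightarrow\TB_{g,1}\longrightarrow IA_g\longrightarrow1,
\end{equation}
and $\B_{g,1}$ maps onto $\mathrm{Aut}\,\pi_1(\mathcal{H}^B)$ \cite[Sections 1 and 2]{Pi}. Second, $\mathcal{LTB}_{g,1}$ is generated by bounding pair maps on pairs of meridians \cite[Section 4]{Pi}, and those of genus one suffice \cite[Section 3]{Ri}. These are the pushes of $B$-handles along nonseparating meridians. Third, $IA_g$ is normally generated in the automorphism group by the map that conjugates one free generator by another \cite{Mag}, and this map is induced by a push of a $B$-handle. It follows that \emph{$\TB$ is generated by pushes of $B$-handles}; see also Omori \cite{Om}.

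Let $X$ be a $B$-handle carrying $(e,b)$, and let $t(e,b)\in\HH_1(\TB)$ be the class of $T_{\partial X}$. In the quotient of $\HH_1(\TB)$ by all such classes, let $[e,b,x]$ be the class of a push of $X$ along a loop of homology class $x\in\HH_1(\Sigma')=\langle e,b\rangle^\perp$. This symbol is additive in $x$. Both $t(e,b)$ and $[e,b,x]$ depend on $(e,b)$ only through the plane $\langle e,b\rangle$, and both are $\B$-equivariant.

\begin{lemma}\label{lem rel}
We have $4t(e,b)=0$. If $(e,b)$ and $(e',b')$ are orthogonal $B$-pairs and $x$ is orthogonal to both, then
\begin{align}
t(e,b)-t(e',b')&=t(e+e',b)-t(e',b'-b),\label{R1}\\
[e,b,x]+[e',b',x]&=[e+e',b,x]+[e',b'-b,x].\label{R2}
\end{align}
If $x\in B$ is orthogonal to $e$, then
\begin{equation}\label{R3}
[e+x,b,x]=[e,b+x,x]=[e,b,x].
\end{equation}
\end{lemma}

\begin{proof}
In $\HH_1(U\Sigma')$ the tangent lift of the boundary of a genus $k$ subsurface is $1-2k$ times the fibre. Take disjoint $B$-handles $X_1,X_2,X_3$. Join them by bands to get $X_{12}\subset X_{123}$, and write $t_1,\dots,t_{123}$ for the classes of the boundary twists. Pushing $X_1$ around $X_2$, and conversely, gives
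\[
t_{12}-t_2=-t_1,\qquad t_{12}-t_1=-t_2.
\]
Pushing $X_3$ around $X_{12}$, and conversely, gives $t_{123}-t_{12}=-3t_3$ and $t_{123}-t_3=-t_{12}$. Thus $4t_3=2t_{12}=0$.

By additivity and iteration it suffices to prove the relations for primitive $x$. Let $X_1,X_2$ carry the two given pairs. The left side of \eqref{R1} is $t_{12}$. The left side of \eqref{R2} is the class of the push of $X_{12}$ along a simple loop of class $x$, as one sees by inserting a third parallel between $X_1$ and $X_2$. Both mapping classes commute with a band map supported in $X_{12}$ that induces $E(e',b)^{-1}$. This map fixes $x$ and sends $(e,b,e',b')$ to $(e+e',b,e',b'-b)$, which proves \eqref{R1} and \eqref{R2}.

For \eqref{R3}, push along a meridian $\gamma$ of class $x$. The region between $\gamma_+$ and $\gamma_-$ supports band maps inducing $E(b,x)^{-1}$ and $E(e,x)$. They commute with the push, fix $x$, and send $(e,b)$ to $(e+x,b)$ and to $(e,b+x)$.
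\end{proof}

All of this holds equally with $A$ and $B$ exchanged.

\subsection{Homology actions}

Let $\Gamma_g\subset\mathrm{Sp}(H_g)$ be the group of maps that preserve $A_g$, $B_g$ and $q$ and induce the identity of $\HH_1(M)$, and let $\Gamma=\bigcup_g\Gamma_g$. Thus $\G$ is the preimage of $\Gamma$ in $\A\cap\B$. If $a\in A$ and $b\in B$ are orthogonal, then $E(a,b)\in\Gamma$.

\begin{lemma}\label{lem onto}
The homomorphism $\G\rightarrow\Gamma$ is onto.
\end{lemma}

\begin{proof}
Call its image $\Gamma'$. Let $a\in A$ and $b\in B$ be orthogonal and let $n$ be fresh. Band maps on bases of meridians show that $E(a,b_n)$ and $E(a_n,b)$ lie in $\Gamma'$. The conjugate of the first by the second is $E(a,b_n+b)$, so $E(a,b)\in\Gamma'$. The half twist of a trivial handle also lies in $\G$; it changes the signs of the two classes of that handle.

Let $\gamma\in\Gamma_g$. We first make its action on $H/B$ trivial, by the matrix identity behind Whitehead's lemma. Let $L=H_g/B_g$, let $L_0$ be the image of $A_g$ in $L$, and let $h$ be the automorphism of $L$ induced by $\gamma$. As $(h-1)L\subset L_0$, we can write $h=1+PQ$ with $Q:L\rightarrow\Z^g$ and $P:\Z^g\rightarrow L_0$. On $H_{2g}/B_{2g}=L\oplus\Z^g$ we have
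\[
\begin{pmatrix}1&P\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\Q&1\end{pmatrix}
=
\begin{pmatrix}1&0\\Qh^{-1}&1\end{pmatrix}
\begin{pmatrix}h&0\\0&h'\end{pmatrix}
\begin{pmatrix}1&h^{-1}P\\0&1\end{pmatrix},
\]
with $h'=1-Qh^{-1}P\in\mathrm{GL}_g(\Z)$. Since $hL_0=L_0$, the four unipotent matrices are induced by products of maps $E(a,b_n)$ and $E(a_n,b)$ with $a\in A_g$, $b\in B_g$ and $g<n\leq2g$. The maps $E(a_m,b_n)$ and the sign changes induce $\mathrm{diag}(1,h')$. So an element of $\Gamma'$ induces $\mathrm{diag}(h,1)$.

After enlarging $g$ we may therefore assume that $h=1$. Then $\gamma$ is the identity on $B_g=L^*$, and $s(z,z')=\omega(\gamma z-z,z')$ is a symmetric form on $L$ that determines $\gamma$. It vanishes on $L_0\times L_0$ because $\gamma$ preserves $A_g$. Choose a basis $f_1,\dots,f_g$ of $B_g$ whose first $r$ elements span $K$, and write $s=\sum s_{ij}f_i\otimes f_j$. As $K$ is the annihilator of $L_0$, we have $s_{ij}=0$ for $i,j>r$. Up to a product of maps $E(f_i,f_j)\in\Gamma'$ with $i\leq r$, the map $\gamma$ is thus $z\mapsto z+\sum_{i\leq r}s_{ii}\,\omega(f_i,z)f_i$. This changes $q(z)$ by $\sum s_{ii}\,\omega(f_i,z)^2$, so every $s_{ii}$ is even. Hence the map is a product of powers of the maps $E(f_i,f_i)\in\Gamma'$, $i\leq r$.
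\end{proof}

\subsection{Marked manifolds as double cosets}

\begin{proof}[Proof of Theorem \ref{thm cosets}]
We glue $z\in\partial\mathcal{H}^A$ to $\phi(z)\in\partial\mathcal{H}^B$. The map of the theorem is clearly well defined and onto. Suppose that $M_\phi$ and $M_\psi$ are diffeomorphic as marked manifolds. By the Reidemeister--Singer theorem, after stabilization and isotopy the diffeomorphism respects the two handlebodies and is the identity on the disc. Then $\psi=\zeta_b\phi\zeta_a^{-1}$ with $\zeta_b\in\B$ and $\zeta_a\in\A$. The maps $\zeta_a,\zeta_b$ induce the same automorphism $\gamma$ of $H$, and $\gamma\in\Gamma$ because the markings are preserved.

Lemma \ref{lem onto}, applied to the splitting of $M_\phi$, gives $\mu\in\B\cap\phi\A\phi^{-1}$ inducing $\gamma$. Then
\[
\psi=(\zeta_b\mu^{-1})\,\phi\,(\phi^{-1}\mu\phi\,\zeta_a^{-1})\in\TB\,\phi\,\TA.\qedhere
\]
\end{proof}

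\section{Trivial cocycles and invariants}\label{sec trivial}

\subsection{The Johnson homomorphisms and the group $Y(M)$}

Let $\mathfrak{B}_k$ be the group of $\Z/2$-valued polynomial functions of degree at most $k$ on the affine space of quadratic forms refining $\omega$ on $H_g$. Write $\bar x\in\mathfrak{B}_1$ for evaluation at $x$. We use the following results of Johnson \cite{J1,J2,J3,J4}, valid for $g\geq3$. The group $\T_{g,1}$ is generated by bounding pair maps of genus one, and there is an equivariant isomorphism
\[
(\tau,\sigma):\HH_1(\T_{g,1})\stackrel{\sim}{\longrightarrow}\wedge^3H_g\times_{\wedge^3(H_g/2)}\mathfrak{B}_3 .
\]
Suppose that a bounding pair of class $x$ cuts off a subsurface whose homology modulo $x$ has a symplectic basis $(u_i,v_i)$. With suitable orientations, the corresponding map is sent to $(\sum u_i\wedge v_i\wedge x,\ \sum\bar u_i\bar v_i(\bar x+1))$. The twist about the boundary of a one-holed torus with basis $(u,v)$ is sent to $(0,\bar u\bar v)$. We fix signs so that
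\[
\tau[e,b,x]=e\wedge b\wedge x .
\]
For a fixed primitive $b$ these elements span $b\wedge H\wedge H$, since the possible $e$ span $H$ and $x$ is arbitrary in $b^\perp/b$. In particular $\tau(\TB)=B\wedge H\wedge H$, as in \cite{Mo}.

\begin{proposition}\label{prop Y}
Projection to $\HH_1(M)$ and restriction to $\Spin(M)$ induce an isomorphism
\[
Y(M)\simeq\wedge^3\HH_1(M)\times_{\wedge^3\HH_1(M;\Z/2)}\mathfrak{B}_3(M).
\]
In particular $Y(M)$ is an extension of $\wedge^3\HH_1(M)$ by $\mathfrak{B}_2(M)$.
\end{proposition}

\begin{proof}
The map from $\HH_1(\T)$ to the right-hand side is onto. By the formulas above it kills all pushes of $A$-handles and $B$-handles, hence $\TA$ and $\TB$. An element of its kernel has first component in $(A+B)\wedge H\wedge H$. Modulo $\TA$ and $\TB$ it is therefore a quadratic polynomial that vanishes on $\Spin(M)$. Such a polynomial is a sum of products $\bar a\ell$ and $\bar b\ell$, where $\ell$ is affine and $a\in A$, $b\in B$ are primitive. For fixed $b$, the functions $\bar e$ with $\omega(e,b)=1$ span all affine functions. Indeed, if $y,y'\in\langle e,b\rangle^\perp$ and $\omega(y,y')=1$, the functions attached to $e$, $e+y$, $e+y'$ and $e+y+y'$ add up to $1$. So $(0,\bar b\ell)$ is a sum of images of classes $t(e,b)$ (compare \cite[Theorem A]{Ho}), and likewise for $(0,\bar a\ell)$.
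\end{proof}

We denote by $\kappa:\wedge^kH\rightarrow\wedge^{k-2}H$ the contraction with $\omega$. It sends a monomial in a symplectic basis $(e_j,f_j)$ to the sum of the monomials obtained by deleting one factor $e_j\wedge f_j$. Thus $\kappa\tau[e,b,x]=x$.

\subsection{From invariants to trivial cocycles}

An invariant $F$ is constant on double cosets and invariant under conjugation by $\G$. So $\delta F$ is admissible and satisfies (i) and (ii). Two invariants have the same coboundary exactly when they differ by an element of $\Hom(Y(M),R)$.

In the other direction, if $f:\T\rightarrow R$ is any function such that $\delta f$ is admissible, condition (2) gives
\begin{equation}\label{eq bi}
f(\xi_b\phi\xi_a)=f(\xi_b)+f(\phi)+f(\xi_a)\qquad(\xi_b\in\TB,\ \phi\in\T,\ \xi_a\in\TA).
\end{equation}
So $f$ is a homomorphism on each of $\TA$ and $\TB$. By Theorem \ref{thm cosets}, it is an invariant as soon as these two homomorphisms vanish.

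\subsection{From trivial cocycles to invariants}

For homology spheres the two homomorphisms vanish whenever $f$ is $\G$-invariant \cite{Pi,Ri}. In general they do not, as the composite of $\kappa\tau$ with $H\rightarrow\HH_1(M)$ shows. The next lemma will imply that this is the only correction needed.

\begin{lemma}\label{lem const}
Fix $x\in H$ and $\varepsilon=\pm1$. Let $u$ be an $R$-valued function on the $B$-pairs orthogonal to $x$. Assume that $u(e,b)$ depends only on $\langle e,b\rangle$, that $u$ is invariant under the stabilizer of $x$ in $\Gamma$, and that
\[
u(e,b)+\varepsilon u(e',b')=u(e+e',b)+\varepsilon u(e',b'-b)
\]
for orthogonal pairs. Then $u$ is constant.
\end{lemma}

\begin{proof}
We first show that $u(e,b)$ does not depend on $e$. Let $(e+y,b)$ be a second pair. Adding a multiple of $b$ to $y$, we may assume that $y$ is orthogonal to $e$ and $b$. Let $n$ be fresh. The map $\gamma=E(a_n,b)^{-1}\in\Gamma$ fixes $x$ and sends $(y+a_n,b_n)$ to $(y+a_n,b_n-b)$. The relation with $(e',b')=(y+a_n,b_n)$ therefore gives $u(e,b)=u(e+y+a_n,b)$. The last pair is the image of $(e+y,b)$ under $\gamma$, so $u(e,b)=u(e+y,b)$.

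Now apply the relation to $(a_n,b_n)$ and $(e,b)$, in this order. Since $u(a_n+e,b_n)=u(a_n,b_n)$, we get
\[
u(e,b)=u(e,b-b_n)=u(-a_n,b-b_n)=u(a_n,b_n-b)=u(a_n,b_n),
\]
where the last step uses $\gamma$ again. This holds for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}]
Assume (i) and (ii). By the definition of the torsor, $C_g$ has a $\G_{g,1}$-invariant trivialization. The set $\mathcal{Q}_g$ of these is an affine space over $\Hom(N_g,R)$, where $N_g$ is the group of $\G_{g,1}$-coinvariants of $\HH_1(\T_{g,1})$. By Johnson's description, $\HH_1(\T_{g+1,1})$ is generated by elements that involve at most three basis vectors. The group $\G_{g+1,1}$ realizes all permutations of the trivial handles, so $N_g\rightarrow N_{g+1}$ is onto for $g\geq g_0+3$. As these abelian groups are finitely generated, the maps are eventually bijective, and so are the restrictions $\mathcal{Q}_{g+1}\rightarrow\mathcal{Q}_g$. We obtain a $\G$-invariant function $f$ on $\T$ with $\delta f=C$.

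By \eqref{eq bi} and Lemma \ref{lem onto}, $f$ induces a $\Gamma$-invariant homomorphism on $\HH_1(\TB)$. By \eqref{R1} and Lemma \ref{lem const}, $f(t(e,b))$ is constant. Riba \cite[Section 4]{Ri} proved that for the standard splitting of $\mathbf{S}^3$ of genus at least $4$, the coinvariants of $\HH_1(\TB_{g,1})$ under $\A_{g,1}\cap\B_{g,1}$ vanish. Applied to four trivial handles, this shows that the constant is $0$.

Hence $f[e,b,x]$ is defined. By \eqref{R2} and Lemma \ref{lem const} it depends only on $x$, so it equals $\ell(x)$ for a homomorphism $\ell:H\rightarrow R$. The same argument applies to $\TA$. It gives the same $\ell$, because a trivial handle is both an $A$-handle and a $B$-handle. Since pushes generate $\TA$ and $\TB$, the function $F=f-\ell\kappa\tau$ vanishes on both groups. It is an invariant, and $\delta F=C$.
\end{proof}

\section{Classification of the admissible cocycles}\label{sec class}

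\subsection{Cocycles pulled back from $Y(M)$}

Write $Y=Y(M)$. By Theorem \ref{thm cosets}, $p$ is itself an invariant. So the pull-back of a normalized cocycle on $Y$ is admissible, and the map $p^*$ of Theorem \ref{thm main} is well defined.

Commuting elements $\phi,\psi\in\T$ define an abelian cycle $\{\phi,\psi\}\in\HH_2(\T)$; see \cite{BF} for this method. A cocycle $C$ takes the value $C(\phi,\psi)-C(\psi,\phi)$ on it, and its image in $\HH_2(Y)=\wedge^2Y$ is $p(\phi)\wedge p(\psi)$.

\begin{lemma}\label{lem H2onto}
The map $p_*:\HH_2(\T)\rightarrow\wedge^2Y$ is onto.
\end{lemma}

\begin{proof}
The group $Y$ is generated by the images of the elements $(x_1\wedge x_2\wedge x_3,\ \bar x_1\bar x_2(\bar x_3+1))$. By Proposition \ref{prop Y}, such an image depends only on the classes of the $x_i$ in $\HH_1(M)$ and on the values $q(x_i)$. Take two generators, given by $x_1,x_2,x_3$ and $x_5,x_6,x_7$ in $H_g$, and put $x_4=x_8=0$. Set
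\[
x_i'=x_i+a_{g+i}+\sum_{j>i}n_{ij}b_{g+j}.
\]
This changes neither the classes in $\HH_1(M)$ nor the values of $q$, and $\omega(x_i',x_j')=\omega(x_i,x_j)-n_{ij}$ for $i<j$. We can thus make $(x_1',\dots,x_4')$ and $(x_5',\dots,x_8')$ symplectic bases of orthogonal sublattices. These are carried by disjoint subsurfaces of genus two, so the two generators lift to commuting bounding pair maps.
\end{proof}

\begin{lemma}\label{lem factor}
Let $R$ be any abelian group. If $F$ is an invariant and $\delta F=p^*\beta$ for a normalized cocycle $\beta$ on $Y$, then $F$ factors through $p$.
\end{lemma}

\begin{proof}
Let $N=\ker p$. For $\nu\in N$ and $\phi\in\T$ we have $F(\nu\phi)=F(\nu)+F(\phi)=F(\phi\nu)$. So $F$ induces a homomorphism on $N/[\T,N]$. By Lemma \ref{lem H2onto} and the five-term exact sequence, this group is the kernel of $\HH_1(\T)\rightarrow Y$, which is generated by $\TA$ and $\TB$. Hence $F$ vanishes on $N$ and is constant on its cosets.
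\end{proof}

\subsection{The cohomology class of an admissible cocycle}

Put $V=\HH_1(M;\Q)$, so that $Y\otimes\Q=\wedge^3V$. Let $\pi$ denote the projection $H\otimes\Q\rightarrow V$ and its exterior powers. Let $[\lambda]$ be the irreducible algebraic representation of the symplectic group attached to a partition $\lambda$, and $S_\lambda$ the Schur functor. Minahan and Putman \cite[Theorem A]{MP} proved that for $g\geq6$, as $\mathrm{Sp}(H_g)$-modules,
\begin{equation}\label{eq MP}
Z_g:=\HH_2(\T_{g,1};\Q)\simeq[1^2]^{\oplus2}\oplus[2,1^2]\oplus[1^4]^{\oplus2}\oplus[2^2,1^2]\oplus[1^6].
\end{equation}
In the next two lemmas $g\geq g_0+7$, and
\[
D=(V\otimes\wedge^3V)\oplus\wedge^4V\oplus\wedge^2V\oplus\wedge^2V.
\]

\begin{lemma}\label{lem upper}
The space of $\Gamma_g$-coinvariants of $Z_g$ has dimension at most $\dim D+\dim\wedge^2(\wedge^3V)$.
\end{lemma}

\begin{proof}
We work over $\Q$ and identify $\mathfrak{sp}(H_g)$ with the symmetric square of $H_g$. The logarithm of $E(a,b)$ is the product $a\cdot b$, and its image in an algebraic representation vanishes in the coinvariants. Since $K^\perp=A_g+B_g$, the span of these logarithms contains $\mathfrak{u}=K\cdot K^\perp$, the nilradical of the stabilizer of $K$. Modulo $\mathfrak{u}$, the span is the subalgebra $\mathfrak{sl}_n\subset\mathfrak{sp}(K^\perp/K)$ defined by the transverse Lagrangians $A_g/K$ and $B_g/K$. Here $n=g-r\geq7$.

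By highest weight theory,
\[
[\lambda]/\mathfrak{u}[\lambda]\simeq S_{(\lambda_1,\dots,\lambda_r)}V\otimes[\lambda'],\qquad\lambda'=(\lambda_{r+1},\lambda_{r+2},\dots),
\]
where $[\lambda']$ is a representation of $\mathrm{Sp}_{2n}$. For the partitions in \eqref{eq MP} we have $|\lambda'|\leq6<n$, so $[\lambda']$ contains no nontrivial power of the determinant of $\mathrm{GL}_n$. Its $\mathfrak{sl}_n$-coinvariants are therefore isomorphic to its $\mathrm{GL}_n$-invariants. By the Cartan--Helgason theorem \cite[Section 12.3]{GW}, these vanish unless all parts of $\lambda'$ are even. Each partition in \eqref{eq MP} ends with a $1$, so only $\lambda'=\emptyset$ contributes. Thus the coinvariants of $[\lambda]$ have dimension at most $\dim S_\lambda V$. To conclude, use
\[
V\otimes\wedge^3V=S_{(2,1^2)}V\oplus\wedge^4V,\qquad\wedge^2(\wedge^3V)=S_{(2^2,1^2)}V\oplus\wedge^6V.\qedhere
\]
\end{proof}

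Let $Z_g'\subset Z_g$ be the span of the abelian cycles $\{\zeta,\phi\}$ with $\zeta\in\TA_{g,1}\cap\TB_{g,1}$. It is killed by $p_*$ and, by condition (2), by every admissible cocycle.

\begin{lemma}\label{lem lower}
There is a $\Gamma_g$-invariant linear map $Z_g\rightarrow D$ that sends $Z_g'$ onto $D$.
\end{lemma}

\begin{proof}
We compose $\tau_*:Z_g\rightarrow\wedge^2(\wedge^3H_g)\otimes\Q$ with the alternating map
\[
\Phi(w,w')=\big(\pi\kappa w\otimes\pi w'-\pi\kappa w'\otimes\pi w,\ \ \pi\kappa(w\wedge w'),\ \ \pi\kappa w\wedge\pi\kappa w',\ \ \pi\kappa^2(w\wedge w')\big),
\]
in which $w\wedge w'\in\wedge^6H_g$. It is $\Gamma_g$-invariant.

Choose a symplectic basis $(e_j,f_j)$ of $H_g$ such that $f_1,\dots,f_r$ span $K$ and $(e_g,f_g)=(a_g,b_g)$. The vectors $v_j=\pi e_j$, $j\leq r$, form a basis of $V$, and $\pi$ kills the other basis vectors. Put $\omega_j=e_j\wedge f_j$ and $\Omega=\sum_j\omega_j$.

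Fix $i\leq r$. In the closed surface of genus $g-1$ take an annulus of class $e_i$ containing the disc where the last stabilization takes place. Cut it lengthwise in two, so that one half receives the last trivial handle and the other the new distinguished disc. The boundaries of the two halves define bounding pair maps $\zeta_1$ and $\zeta_2$. The first is a push of a trivial handle, and the second is isotopic to the identity on the closed surface. So both lie in $\TA_{g,1}\cap\TB_{g,1}$. Replacing them by their inverses if necessary, we have
\[
\tau(\zeta_1)=\omega_g\wedge e_i,\qquad\tau(\zeta_2)=\Omega\wedge e_i.
\]
The complement of the annulus has homology $\langle e_i\rangle\oplus H'$, where $H'=\langle e_j,f_j:j\neq i,g\rangle$. The bounding pair maps supported there commute with $\zeta_1$ and $\zeta_2$, and their images under $\tau$ span $\wedge^3H'\oplus(e_i\wedge\wedge^2H')$. The image of $Z_g'$ therefore contains the following values, for all $j,k,l\leq r$, with $j\neq i$ in the last two rows. We abbreviate $v_j\wedge v_k\wedge v_l$ to $v_{jkl}$, and so on.
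\[
\begin{array}{cc|cccc}
w&w'&\multicolumn{4}{c}{\Phi(w,w')}\\ \hline
\omega_g\wedge e_i&e_j\wedge e_k\wedge e_l&v_i\otimes v_{jkl}&v_{ijkl}&0&0\\
\Omega\wedge e_i&e_j\wedge e_k\wedge e_l&(g-1)v_i\otimes v_{jkl}&(g-4)v_{ijkl}&0&0\\
\omega_g\wedge e_i&\omega_{g-1}\wedge e_j&0&0&v_{ij}&2v_{ij}\\
\Omega\wedge e_i&\omega_{g-1}\wedge e_j&0&0&(g-1)v_{ij}&2(g-3)v_{ij}
\end{array}
\]
The two blocks of coefficients have determinants $-3$ and $-4$, so these values span $D$.
\end{proof}

\begin{proposition}\label{prop class}
Let $C$ be an admissible cocycle with values in a rational vector space $R$. Then $C=\delta f+p^*\beta$ for some function $f:\T\rightarrow R$ and some bilinear map $\beta:Y\times Y\rightarrow R$.
\end{proposition}

\begin{proof}
Evaluation of $C$ defines a linear map $c_g:Z_g\rightarrow R$. By Lemma \ref{lem onto}, a mapping class that induces an element of $\Gamma_g$ is the product of an element of $\G$ and an element of $\T$. Both preserve $[C]\in\HH^2(\T;R)$, so $c_g$ is $\Gamma_g$-invariant.

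By Lemma \ref{lem H2onto}, the map $p_*:(Z_g)_{\Gamma_g}\rightarrow\wedge^2(\wedge^3V)$ is onto for large $g$. Its kernel then has dimension at most $\dim D$ by Lemma \ref{lem upper}, so it equals the image of $Z_g'$ by Lemma \ref{lem lower}. Hence $c_g=c\circ p_*$ for a unique linear map $c$, which by uniqueness is independent of $g$. Put $\beta(y,y')=\frac12c(y\wedge y')$. Then $C-p^*\beta$ vanishes on $\HH_2(\T;\Q)=\varinjlim Z_g$, and so it is a coboundary.
\end{proof}

\subsection{Correcting a trivialization}

Put $W_A=(A\wedge H\wedge H)\otimes\Q$ and $W_B=(B\wedge H\wedge H)\otimes\Q$. The following is proved in Section \ref{sec abel}.

\begin{proposition}\label{prop abel}
The Johnson homomorphism induces isomorphisms $\HH_1(\TB;\Q)\simeq W_B$ and $\HH_1(\TA;\Q)\simeq W_A$.
\end{proposition}

\begin{proposition}\label{prop correct}
Let $R$ be a rational vector space and let $f:\T\rightarrow R$ be such that $\delta f$ is admissible. Then $\delta f=\delta F$ for some invariant $F$.
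\end{proposition}

\begin{proof}
By \eqref{eq bi} and Proposition \ref{prop abel}, the restrictions of $f$ to $\TA$ and $\TB$ are $\chi_A\tau$ and $\chi_B\tau$, for linear maps $\chi_A$ on $W_A$ and $\chi_B$ on $W_B$. It suffices to show that $\Delta=\chi_B-\chi_A$ vanishes on $W_A\cap W_B$. For then the two maps have a common extension $\chi$ to $\wedge^3H\otimes\Q$, and $F=f-\chi\tau$ is an invariant.

Let $\omega(u,v)=1$, and suppose that the plane $\langle u,v\rangle$ meets both $A$ and $B$ nontrivially. It is carried by an $A$-handle $X$ and by a $B$-handle $\phi(X)$, with $\phi\in\T$. If $\xi_a$ is a push of $X$, then $\xi_b=\phi\xi_a\phi^{-1}$ is a push of $\phi(X)$. From $\xi_b\phi=\phi\xi_a$ and \eqref{eq bi} we get $f(\xi_b)=f(\xi_a)$. Therefore
\begin{equation}\label{eq plane}
\Delta(u\wedge v\wedge x)=0\qquad\text{for all }x\in\langle u,v\rangle^\perp.
\end{equation}
Taking $v\in K$ primitive shows that $\Delta$ vanishes on $K\wedge H\wedge H$.

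Next, $\Delta(a\wedge b\wedge x)=0$ whenever $a\in A$, $b\in B$ and $x$ is orthogonal to both. Indeed, let $n$ be fresh. If $\omega(a,b)=0$, apply \eqref{eq plane} to $(a_n+sa,\,b_n+tb)$ for $s,t\in\Z$ and take the coefficient of $st$. If $\omega(a,b)=m$, apply it to $(a+a_n,\,b+(1-m)b_n)$; the other three terms of the expansion are already known to vanish.

Finally, choose a rational symplectic basis made of a basis of $K$, vectors dual to it, and dual bases $(a_i')$, $(b_i')$ of complements of $K$ in $A$ and $B$. The space $W_A\cap W_B$ is spanned by $K\wedge H\wedge H$ and the basis monomials $a_i'\wedge b_j'\wedge x$. In such a monomial $x$ is orthogonal to the other two factors unless $x=b_i'$ or $x=a_j'$, and in these cases we reorder the factors. So $\Delta=0$.
\end{proof}

\subsection{The group of obstructions}

\begin{proof}[Proof of Theorem \ref{thm main}]
If $p^*\beta=\delta F$, then $F=u\circ p$ by Lemma \ref{lem factor}, and $\beta=\delta u$. So $p^*$ is injective for every $R$.

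Let $R$ be torsion-free and let $C$ be admissible. By Propositions \ref{prop class} and \ref{prop correct}, $C=\delta F+p^*\beta$, where the invariant $F$ and the normalized cocycle $\beta$ take values in $R\otimes\Q$. Modulo $R$ we have $\delta F=-p^*\beta$. By Lemma \ref{lem factor}, applied to $(R\otimes\Q)/R$, there is a map $u:Y\rightarrow R\otimes\Q$ with $u(0)=0$ such that $F'=F-u\circ p$ takes values in $R$. Then $C=\delta F'+p^*(\beta+\delta u)$, and $\beta+\delta u$ takes values in $R$ because $p$ is onto.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
Parts (a) and (b) follow from Proposition \ref{prop Y} and the exact sequence
\[
0\longrightarrow\Ext(Y,R)\longrightarrow\HH^2(Y;R)\longrightarrow\Hom(\wedge^2Y,R)\longrightarrow0.
\]
By Lemma \ref{lem H2onto}, an integral class that satisfies (i) lies in $\Ext(Y,\Z)=\Hom(\Tors Y,\Q/\Z)$. Such a character pulls back to zero in $\HH^2(\T_{g,1};\Z)$ exactly when it kills the image of $\Tors\HH_1(\T_{g,1})=\mathfrak{B}_2$. This image is $\mathfrak{B}_2(M)$, and $\Tors Y/\mathfrak{B}_2(M)=\Tors\wedge^3\HH_1(M)$. This gives (c).
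\end{proof}

\section{The rational abelianization of the handlebody Torelli group}\label{sec abel}

It remains to prove Proposition \ref{prop abel}. By symmetry we consider only $\TB$, and we already know that $\tau$ maps $\HH_1(\TB;\Q)$ onto $W_B$. The method, which consists in identifying a module from generators and a few geometric relations, is in the spirit of \cite{J4,MP}.

\subsection{Reduction to pushes along meridians}

Since $4t(e,b)=0$, the symbols $[e,b,x]$ are defined in $\HH_1(\TB;\Q)$. Let $U$ be the span of those with $x\in B$. By Section \ref{subsec elements}, $U$ contains the image of each $\mathcal{LTB}_{g,1}$.

Put $L=H_g/B_g$. The action on the second nilpotent quotient of the free group identifies $\HH_1(IA_g)$ with $\Hom(L,\wedge^2L)$ \cite{Ka}. The image there of $\xi\in\TB_{g,1}$ is the reduction modulo $B_g$ of $\tau(\xi)$, viewed in $\Hom(H_g,\wedge^2H_g)$. By \eqref{eq IA}, the kernel of $\tau$ on $\HH_1(\TB;\Q)$ is therefore contained in $U$. We show that $\tau$ is injective on $U$ by constructing an inverse.

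\subsection{Linearity in the meridians}

Call a finite family of vectors of $H$ \emph{free} if they are pairwise orthogonal and their images form part of a basis of $H/B$. A free family can be completed to mutually orthogonal $B$-pairs.

\begin{lemma}\label{lem theta}
For each free vector $e$ there is a unique homomorphism $\Theta_e:\wedge^2B\rightarrow U$ such that $\Theta_e(b\wedge x)=[e,b,x]$ for all $B$-pairs $(e,b)$ and all $x\in B\cap e^\perp$.
\end{lemma}

\begin{proof}
Fix $b$, put $B_e=B\cap e^\perp$, and for $x,y\in B_e$ set $d(y,x)=[e,b+y,x]-[e,b,x]$. This is additive in $x$. By \eqref{R3} we have $d(y+x,x)=d(y,x)$, and in particular $d(x,x)=0$. Hence
\[
d(y,x)=d(y,x+y)=d(-x,x+y)=d(-x,y).
\]
So $d$ is also additive in $y$, and it is alternating. The lemma follows, because $\wedge^2B=(b\wedge B_e)\oplus\wedge^2B_e$.
\end{proof}

\subsection{Linearity in the remaining variable}

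Write $\eta(e,e')=\Theta_{e+e'}-\Theta_e-\Theta_{e'}$ whenever the three terms are defined.

\begin{lemma}\label{lem free}
If $(e,e')$ is free, then $\eta(e,e')=0$.
\end{lemma}

\begin{proof}
Complete to orthogonal $B$-pairs $(e,b)$ and $(e',b')$, and put $B_0=B\cap\langle e,e'\rangle^\perp$. Relation \eqref{R2} says that $\eta(e,e')$ kills $b\wedge B_0$. We may add any element of $B_0$ to $b$, and we may exchange the pairs, so it kills $B\wedge B_0$. Therefore
\[
\eta(e,e')(y\wedge z)=\big(\omega(e,y)\omega(e',z)-\omega(e,z)\omega(e',y)\big)\,c(e,e')
\]
for some $c(e,e')\in U$. As $\eta$ is symmetric, $c(e',e)=-c(e,e')$.

For a free triple $(e,e',e'')$ with dual vectors $b,b',b''\in B$, evaluate the identity
\[
\eta(e,e')+\eta(e+e',e'')=\eta(e',e'')+\eta(e,e'+e'')
\]
on $b\wedge b'$, on $b\wedge b''$ and on $b'\wedge b''$. This gives
\[
c(e,e')=c(e,e'+e'')=c(e+e',e'')=c(e',e'').
\]
With distinct fresh indices $m,n$ we obtain
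\[
c(e,e')=c(e',a_m)=c(a_m,a_n)=c(a_n,e')=c(e',e).
\]
So $c(e,e')=0$.
\end{proof}

\begin{lemma}\label{lem additive}
The map $e\mapsto\Theta_e$ extends to a homomorphism on $H$.
\end{lemma}

\begin{proof}
For any $e\in H$ set $\Theta_e=\Theta_{e+a_n}-\Theta_{a_n}$, with $n$ fresh. Lemma \ref{lem free}, applied to $(e+a_n,a_m)$ and $(e+a_m,a_n)$, shows that this does not depend on $n$. It also shows that the definition agrees with the old one when $e$ is free. Applied to $(e+a_n,e'+a_m)$ and $(e+e'+a_n,a_m)$, it shows that $\eta(e,e')=0$ for all orthogonal $e,e'$.

Now let $\omega(e,e')=k$, and take $f,f'$ in a fresh handle with $\omega(f,f')=-k$. Then $e+f$ and $e'+f'$ are orthogonal, and $\eta(e,e')+\eta(f,f')=\eta(e+f,e'+f')=0$. So $\eta(e,e')$ depends only on $k$. If we call it $\eta_k$, then $\eta_k=-\eta_{-k}$. By symmetry $\eta_k=\eta_{-k}$, and thus $\eta_k=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop abel}}

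We now have a homomorphism $\Theta:H\otimes\wedge^2B\rightarrow U$ whose image spans $U$, and $\tau\Theta$ is the wedge product. The kernel of the wedge product $H\otimes\wedge^2B\rightarrow\wedge^3H$ is generated by the tensors $x\otimes(b\wedge x)$, where $(b,x)$ is part of a basis of $B$. For such a tensor choose $e$ with $\omega(e,b)=1$ and $\omega(e,x)=0$. By \eqref{R3},
\[
\Theta_x(b\wedge x)=[e+x,b,x]-[e,b,x]=0.
\]
So $\Theta$ kills the kernel of $\tau\Theta$, and $\tau$ is injective on $U$. This proves Proposition \ref{prop abel} and completes the proof of Theorem \ref{thm main}. \qed

\end{document}
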